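\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}

\newcommand{\OO}{\tilde{\mathcal O}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Hash}{\mathsf{Hash}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\syn}{\mathsf{syn}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\share}{\mathsf{share}}

\title{White-Box Robust Sketches for Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

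\begin{document}
\maketitle

\begin{abstract}
An edit distance sketch compresses a string of length $n$ so that, from the sketches of two strings, one can compute their edit distance if it is at most $k$ and report failure otherwise. Known sketches are analyzed for strings that are independent of the random seed. We construct a sketch that stays correct when a polynomial-time adversary chooses both strings after seeing the seed. To our knowledge, this is the first robust property-preserving hash function for edit distance, and the first white-box streaming algorithm for the problem in sublinear space. It needs only a collision-resistant hash function, and that assumption is necessary. If the hash function has $\lambda$ output bits, the sketch has $\OO(k^2+k\lambda)$ bits, is computable in one pass, and yields a shortest edit script. We also obtain an unconditional result: under the promise that the distance is at most $k$, there is a deterministic sketch of $\OO(k^2)$ bits, and a fully explicit one of $\OO(k^6)$ bits. We follow the method of Feng, Jain and Woodruff, which combines a decoder that works under a promise with a cryptographic tester that has a short public key. Using their linear tester, we extend the result to collections of documents under insertions and deletions.
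\end{abstract}

\section{Introduction}

The edit distance $\ED(x,y)$ is the least number of insertions, deletions and substitutions of letters that turn $x$ into $y$. It is a standard way to compare two versions of a file. When the files are large and stored apart, we would like to compare them through short summaries. In the sketching problem of Belazzougui and Zhang~\cite{BZ16}, each string is compressed separately using a shared seed. A referee, who sees neither string, must then solve the following task.
\begin{center}
\textbf{$k$-Edit Recovery:} if $\ED(x,y)\le k$, output a shortest edit script. Otherwise, output $\bot$.
\end{center}
Everyone who computes a sketch must know the seed, including the people who write and modify the files. So the inputs may well depend on the seed.

\subsection{Sketching Against a White-Box Adversary}\label{sec:model}

We use the white-box streaming model of Ajtai et al.~\cite{ABJ22}. For strings it is the following game.
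\begin{quote}\itshape
The strings $x$ and $y$ start empty. In each round, the adversary appends a letter to one of them and may ask a query. The algorithm updates its memory and, if asked, solves $k$-Edit Recovery for the current pair. Its memory and all coins it has tossed are always visible. The adversary wins if some answer is wrong.
\end{quote}
In the one-shot version, the adversary sees the seed and then names two strings. A sketch that withstands this is a \emph{robust property-preserving hash function} (PPH), as defined by Boyle, LaVigne and Vaikuntanathan~\cite{BLV19}. In both versions the adversary must be computationally bounded, since a compressing function has collisions.

\subsection{Prior Work}

Robust hashing is well understood for Hamming distance. After the construction of~\cite{BLV19} for a gap version, Fleischhacker and Simkin~\cite{FS21} handled exact thresholds. Fleischhacker, Larsen and Simkin~\cite{FLS22} did so from a standard lattice assumption, and Holmgren, Liu, Tyner and Wichs~\cite{HLTW22} obtained nearly optimal parameters. The streaming counterpart is sparse recovery with detection of dense inputs. Feng and Woodruff~\cite{FW23} solved it with a random oracle, and Feng, Jain and Woodruff~\cite{FJW24} removed the oracle. These works compare vectors coordinate by coordinate, or compare sets. They do not apply to edit distance, where one insertion moves every later letter.

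For strings fixed in advance, the first edit distance sketch had size $\OO(k^8)$~\cite{BZ16}. This was improved to $\OO(k^3)$~\cite{JNW21}, then to $\OO(k^2)$~\cite{KPS21,BK23}, and then by Kouck\'y and Saks~\cite{KS24} to $k\cdot2^{O(\sqrt{\log n\log\log n})}$. All of these synchronize the two strings by a random walk or a random decomposition. The synchronization itself can fail on inputs that depend on the seed, even when $\ED(x,y)\le k$, and cryptographic fingerprints do not repair it. Amplifying enough for a union bound over all close pairs takes $\Omega(n)$ bits.

Deterministic protocols are known for \emph{document exchange}~\cite{CJLW18,Hae19}, but there the receiver holds all of $y$. For a referee who holds neither string, we know of no robust sketch of sublinear size, and of no deterministic sketch of size $\poly(k,\log n)$ under the promise $\ED(x,y)\le k$. We construct both.

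\subsection{Our Results}

Strings have length at most $n$, over an alphabet of size $\poly(n)$. The notation $\OO$ hides factors $\poly(\log n)$.

\begin{theorem}\label{thm:main}
Suppose there is a public-coin collision-resistant hash family with $\lambda$ output bits. Then there is a robust sketch for $k$-Edit Recovery with digests of $\OO(k^2+k\lambda)$ bits. It gives a white-box robust streaming algorithm, which:
\begin{itemize}
\item keeps a state of $\OO(k^2+k\lambda)+\poly(\lambda)$ bits, including all of its randomness, and
\item has $\poly(k,\lambda,\log n)$ update time and report time.
\end{itemize}
\end{theorem}

With subexponential security we can take $\lambda=\poly(\log n)$, and the size is $\OO(k^2)$. With polynomial security we can take $\lambda=n^\varepsilon$ for any constant $\varepsilon>0$. Collision resistance is necessary: if $x\ne y$ have the same digest, the referee errs on $(x,x)$ or on $(x,y)$. Cryptography is needed only to detect that the promise fails.

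\begin{theorem}\label{thm:det}
There is a deterministic sketch of $\OO(k^2)$ bits from which a shortest edit script can be recovered for every pair with $\ED(x,y)\le k$. Encoding and decoding take polynomial time, given $\OO(k^2)$ bits of advice that do not depend on the strings. Random advice works for all pairs at once with probability at least $1/2$. Without advice, the same holds with size $\OO(k^6)$.
\end{theorem}

\paragraph{Collections of Documents.} In Section~\ref{sec:coll} we compare two collections whose documents are inserted and deleted in any order, or are spread over servers. Under subexponential LWE, $\OO(k^2)$ bits suffice to find all differences when the total edit distance is at most $k$, and to detect when it is larger.

\begin{table}[ht]
\centering\small
\caption{Sketches for edit distance at most $k$.}\label{tab:summary}
\medskip
\begin{tabular}{llll}
\toprule
 & Inputs & Assumption & Size\\
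\midrule
\cite{KPS21,BK23} & independent of the seed & none & $\OO(k^2)$\\
\cite{KS24} & independent of the seed & none & $k\cdot n^{o(1)}$\\
\midrule
Theorem~\ref{thm:main} & chosen after the seed & collision resistance & $\OO(k^2+k\lambda)$\\
Theorem~\ref{thm:det} & all pairs with $\ED\le k$ & none (with advice) & $\OO(k^2)$\\
Theorem~\ref{thm:det} & all pairs with $\ED\le k$ & none (explicit) & $\OO(k^6)$\\
Theorem~\ref{thm:coll} & collections, chosen after the seed & subexponential LWE & $\OO(k^2)$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:summary} compares the bounds. We do not match the dependence on $k$ that~\cite{KS24} achieves for oblivious inputs. The known lower bound is linear in $k$~\cite{JNW21}, and we leave open whether robust sketches can attain it.

\subsection{Technical Overview}

\paragraph{Recover, Then Test.} Our starting point is the method of~\cite{FJW24}, which refines that of~\cite{FW23}. A \emph{relaxed} decoder is correct on every input satisfying a promise. Its output is checked by a collision-resistant hash that has a short public key and can be computed on the stream. The security reduction runs the decoder itself, so an accepted wrong answer becomes a collision in polynomial time. For sparse vectors the relaxed decoder is classical. For strings we have to build it, and this is most of the work.

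\paragraph{The Obstacle.} Deterministic locally consistent parsing~\cite{CV86,MSU97,CM07} turns a string into a tree so that $k$ edits change $\OO(k)$ nodes. One might apply sparse recovery to the multisets of subtrees. But let $x=UV$ and $y=VU$, where $U$ and $V$ are long and differ in one letter in the middle. The subtrees around that letter appear in both strings and cancel. To avoid this, each node needs an address that tells the two halves apart and that survives insertions elsewhere.

\paragraph{Addresses from Colors.} Call a subtree \emph{small} if it has a grammar of size $\OO(k)$, and \emph{big} otherwise. We give each small subtree a few colors out of $R=\OO(k)$. For each color $j$, we address a node by the number of occurrences of $j$ to its left. The edits disturb only a small fraction of the colors. For every other color, the addresses in $x$ and $y$ agree exactly, whatever the edits are.

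These addresses separate big nodes if each big node contains most colors. One coloring achieves this for all inputs. The reason is that a grammar of $K$ rules names $K$ different subtrees but takes only $O(K\log n)$ bits to describe, so we can afford a union bound over grammars.

\paragraph{Decoding from the Root.} Each big node encodes a description of its children with a Reed--Solomon code. It stores symbol $j$ in table $j$, at its $j$-th address, and we keep a sparse recovery sketch of each table. The referee descends both trees. It sets aside two nodes if their fingerprints and most of their addresses agree, and it opens every other big node by decoding its symbols. Agreement in an undisturbed color forces an optimal alignment to match a letter of one node to the same letter of the other. This is why setting them aside preserves the exact distance.

Decomposing strings into pieces with small grammars for sketching is due to Bhattacharya and Kouck\'y~\cite{BK23}. Recovering positions from the lengths stored in a tree appears in~\cite{BZ16,KS24}. Random hashing with a guarantee for all inputs is used for sets in~\cite{FLS22}. The new ingredients here are the color addresses and the decoder built on them.

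\paragraph{The Testers.} A string in our stream only grows at its end, so a Merkle hash~\cite{Mer87} along the parse tree can test each opened node. Over a collection with arbitrary insertions and deletions, a Merkle tree cannot be updated in small space. There we add the linear hash that~\cite{FJW24} derive from homomorphic encryption.

\section{Preliminaries}

\paragraph{Basic Notation.} We assume $n\ge2$ and $1\le k\le n$, and that the strings being compared are nonempty. Logarithms are binary. An edit script lists its operations with their positions and letters. Its \emph{alignment} is the increasing matching between the letters of $x$ and $y$ that it leaves untouched. If the script has at most $k$ operations, matched positions differ by at most $k$. We use the standard identity
\begin{equation}\label{eq:strip}
\ED(UXV,\,UYV)=\ED(X,Y).
\end{equation}

\subsection{Strings and Codes}

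All algorithms in this subsection are deterministic.

\begin{fact}[Deterministic coin tossing \cite{CV86,MSU97}]\label{fact:cv}
For labels of $\poly(n)$ bits, there are an integer $2\le t=O(\log^*n)$ and a polynomial-time rule with the following property. Consider a sequence of labels in which neighbors are distinct, padded on both sides with blanks. The rule decides whether to mark position $i$ from the labels at positions $i-t,\dots,i+t$. No two neighbors are marked, and any three consecutive positions of the sequence include a marked one.
\end{fact}

\begin{fact}[Set difference; see \cite{MTZ03,DORS08}]\label{fact:syn}
For all $\kappa,w$ there is a map $\syn$ from subsets of $\{0,1\}^w$ to an abelian group with $O(\kappa w)$-bit elements, with $\syn(S)=\sum_{a\in S}\syn(\{a\})$. If $|S\triangle S'|\le\kappa$, then $S\setminus S'$ and $S'\setminus S$ can be recovered from $\syn(S)-\syn(S')$. Recovery, and computing one summand, take $\poly(\kappa,w)$ time.
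\end{fact}

For example, view the elements as nonzero members of $\mathbb F_{3^w}$, take the first $2\kappa$ power sums, and use syndrome decoding.

\begin{fact}[Reed--Solomon codes]\label{fact:rs}
Let $12\le R\le2^s$. There is a code of length $R$ and dimension $\lfloor R/12\rfloor$ over $\mathbb F_{2^s}$ in which distinct codewords agree in fewer than $R/12$ positions. It can be encoded, and decoded from up to $5R/12$ errors, in polynomial time.
\end{fact}

\begin{fact}[\cite{LV88,Pla94}]\label{fact:lv}
Given two strings of length at most $n$ as grammars of total size $g$, one can solve $k$-Edit Recovery for them in $\poly(g,k,\log n)$ time.
\end{fact}

Indeed, the Landau--Vishkin algorithm asks $O(k^2)$ longest common extension queries. Each is answered by binary search with Plandowski's equality test for grammars. A rule that repeats a symbol up to $n$ times can be replaced by $O(\log n)$ ordinary rules.

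\begin{fact}[Document exchange \cite{CJLW18,Hae19}]\label{fact:de}
For all $N,e$ there is a polynomial-time map from binary strings of length at most $N$ to $O(e\log^2N)$ bits that takes different values on any two distinct strings at edit distance at most $e$.
\end{fact}

The map outputs the length of the string and the sender's message in the document exchange protocol.

\subsection{Cryptographic Tools}

Adversaries run in time $\poly(n)$, and ``negligible'' means $n^{-\omega(1)}$. A \emph{public-coin collision-resistant hash family} has a uniformly random key of $\poly(\lambda)$ bits, where $\lambda=\lambda(n)\le\poly(n)$. The key specifies a polynomial-time function $H$ from strings of length at most $\poly(n)$ to $\{0,1\}^\lambda$. Every adversary who is given the key finds two distinct inputs with the same value with only negligible probability. This forces $2^{-\lambda}$ to be negligible.

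The next theorem is used only in Section~\ref{sec:coll}.

\begin{theorem}[\cite{FJW24}]\label{thm:fjw}
Assume that LWE is subexponentially hard. Let a vector $z$ have dimension between $n$ and $\poly(n)$ and integer entries bounded by $\poly(n)$, and let it undergo additive updates. There is a white-box robust algorithm that outputs $z$ if it has at most $\sigma$ nonzero entries, and $\bot$ otherwise. It uses $\OO(\sigma)$ bits, $\poly(\sigma,\log n)$ time per operation, and no random oracle. Apart from its random key, its state is a linear function of $z$.
\end{theorem}

\subsection{Robust Sketches}

\begin{definition}
A \emph{sketch} consists of three algorithms. $\Setup$ samples a key. Given the key, the deterministic algorithm $\Hash$ maps a string to a \emph{digest}, and the deterministic algorithm $\Eval$ maps two digests to an answer. The sketch is \emph{robust} if every adversary who sees the coins of $\Setup$ has negligible probability of finding $x,y$ for which $\Eval(\Hash(x),\Hash(y))$ is a wrong answer to $k$-Edit Recovery.
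\end{definition}

This implies direct-access robustness in the sense of~\cite{BLV19} for the predicate $\ED(x,y)\le k$. If $\Hash$ can be computed deterministically in one pass, a robust sketch also wins the game of Section~\ref{sec:model}. Given the key, one can simulate the whole game, recognize a wrong answer in polynomial time, and output the pair on which it occurs.

\section{Streaming $k$-Edit Recovery}\label{sec:main}

With $t$ from Fact~\ref{fact:cv}, we set
\[
L=2\lceil\log n\rceil,\qquad c=4(t+1)(L+1)(L+2),\qquad \kappa=ck.
\]
Let $r$ be the least power of two with $r\ge12\kappa$, and let $K=48r$. Then $\kappa$, $r$ and $K$ are $\OO(k)$, and $r\ge48$.

\paragraph{Parse Trees.} A \emph{type} of level $0$ is a letter. A type of odd level $h\le L$ has as children between $1$ and $n$ copies of one type of level $h-1$. A type of even level $2\le h\le L$ has as children a sequence of one to four types of level $h-1$. So a type is an ordered tree whose leaves spell a string. A \emph{naming scheme} assigns to each type a \emph{label} of $\poly(n)$ bits and a \emph{fingerprint} of $f$ bits.

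The tree $T(x)$ has the letters of $x$ at level $0$. The nodes of level $h$ are groups of consecutive nodes of level $h-1$:
\begin{itemize}
\item If $h$ is odd, the groups are the maximal runs of equal labels.
\item If $h$ is even, we apply Fact~\ref{fact:cv} to the labels. A group starts at position $1$ and at every marked position $i\ge3$.
\end{itemize}
The type of a node is its subtree. If two nodes of one level have equal labels and different types, we regard $T(x)$ as undefined, and $\Hash(x)$ may output anything within its resource bounds. Otherwise, neighbors on odd levels have distinct labels, so Fact~\ref{fact:cv} applies. On even levels, each group then has at most four members, and each group but the last has at least two. Hence level $L$ is a single root.

We order nodes in \emph{postorder}, that is, by the position of their last letter and then by level. Every subtree is an interval in this order.

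\paragraph{Colors.} A type, or a node of that type, is \emph{small} if its tree contains at most $K$ distinct types. Otherwise it is \emph{big}. Ancestors of big nodes are big. The \emph{grammar} of a small type lists its distinct types in order of first occurrence. Each line gives a level together with a letter, or a pointer and a multiplicity, or up to four pointers. A line takes $b=O(\log n)$ bits, so padded grammars encode small types injectively in $bK$ bits.

A \emph{coloring} consists of $d$ functions $\chi_1,\dots,\chi_d$ from small types to $[r]$. There are $R=dr$ colors, and a small type $\tau$ carries the $d$ colors $(i,\chi_i(\tau))$. Big types carry none. A \emph{$j$-node} is a node whose type carries color $j$. We say that $j$ \emph{occurs in} $v$ if the subtree of $v$ contains a $j$-node.

\begin{definition}
A set of types is \emph{hereditary} if it contains the children of each of its members. A coloring is \emph{dispersing} if the members of every hereditary set of exactly $K$ types together carry at least $11R/12$ colors.
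\end{definition}

All members of such a set are small. In a big node, $K$ distinct types of the lowest possible levels form a hereditary set. Therefore, under a dispersing coloring,
\begin{equation}\label{eq:occur}
\text{at least $11R/12$ colors occur in every big node.}
\end{equation}

\paragraph{Descriptors and Locations.} The \emph{descriptor} of a node $v$ of level $h$ consists of:
\begin{itemize}
\item its length and its fingerprint;
\item its grammar if it is small, and a flag if it is big;
\item for each color $j$ and each $g\le h$, the number $\cnt_j^g(v)$ of $j$-nodes of level at most $g$ in its subtree;
\item for each $j$ occurring in $v$, the offset $\off_j(v)$ within $v$ of the last letter of its first $j$-node.
\end{itemize}
The \emph{payload} of $v$ consists of $h$ and the descriptors of its children. A run is written as one descriptor and a multiplicity, and a leaf lists its letter. We pad payloads to a common length and encode them by Fact~\ref{fact:rs}, with the least $s$ that suffices. Let $\share_j(v)$ be the $j$-th symbol of the codeword. All of these objects depend only on the type of $v$.

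The \emph{location} of $v$ consists of its starting position and, for each $j$ and $g\le h$, the number $\lft_j^g(v)$ of $j$-nodes of level at most $g$ that end before $v$ starts. The $j$-th address of $v$ is $\rk_j(v)=\lft_j^h(v)$. Distinct nodes of one level in which $j$ occurs have distinct values of $\rk_j$.

The location and payload of $v$ determine the locations of its children. The first child inherits the start of $v$ and the values $\lft_j^g(v)$ for $g<h$. For each later child, we add the length and the values $\cnt_j^g$ of the child before it.

\paragraph{Hashed Names.} Given a hash function $H$, the \emph{hashed naming scheme} takes both the label and the fingerprint of a type to be $H$ of its payload. This is well defined by induction on the level, and $f=\lambda$. A naming scheme without cryptography appears in Section~\ref{sec:det}.

\begin{const}\label{const}\leavevmode
\begin{itemize}
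\item $\Setup$: Choose a coloring and a naming scheme.

\item $\Hash(x)$: For each color $j$, define the table
\[
\Tab_j(x)=\bigl\{(h,\rk_j(v),\off_j(v),\share_j(v)) : v\in T(x)\text{ is big, has level }h,\text{ and $j$ occurs in $v$}\bigr\}.
\]
Output the descriptor of the root and $\syn(\Tab_j(x))$ for every $j$, using Fact~\ref{fact:syn} with capacity $\kappa$.

\item $\Eval$: Perform the following steps, and output $\bot$ on any malformed payload.
\begin{enumerate}
\item For each $j$, run the recovery of Fact~\ref{fact:syn} to get candidates $E_j^x$ for $\Tab_j(x)\setminus\Tab_j(y)$ and $E_j^y$ for $\Tab_j(y)\setminus\Tab_j(x)$. If recovery fails, let both be empty.

\item Make the two roots \emph{active}. We hold a descriptor and a location for each active node. For $h=L,\dots,1$, process the active big nodes of level $h$ as follows.
\begin{enumerate}
\item \emph{Pair} $v\in T(x)$ with $v'\in T(y)$ if their descriptors are equal, their starts differ by at most $k$, and $\rk_j(v)=\rk_j(v')$ for at least $11R/12$ colors $j$.
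\item \emph{Open} each unpaired node $v$, say of $T(x)$. Form a word whose $j$-th symbol is the share in the entry of $E_j^x$ beginning with $(h,\rk_j(v))$, or $0$ unless there is exactly one such entry. Decode the word to a payload, and make the children it describes active. Nodes of $T(y)$ use $E_j^y$.
\item \emph{Test} (hashed naming only): check that $H$ maps each decoded payload to the fingerprint of its node.
\end{enumerate}
Output $\bot$ if a decoding or a test fails, if a node is paired twice, or if more than $\kappa$ nodes in total would be opened.

\item Output $\bot$ unless the pairs appear in the same left-to-right order in both strings. The paired nodes and the active small nodes partition each string, which gives
\[
x=X_0O_1X_1\cdots O_mX_m,\qquad y=Y_0O'_1Y_1\cdots O'_mY_m .
\]
Here $O_i,O'_i$ are spelled by the $i$-th pair, and the $X_i,Y_i$ are known through grammars. If $\sum_i\ED(X_i,Y_i)\le k$, output the union of shortest scripts for the pairs $(X_i,Y_i)$, shifted to their positions. Otherwise output $\bot$.
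\end{enumerate}
\end{itemize}
\end{const}

\subsection{Correctness Under the Promise}\label{sec:relaxed}

Call a naming scheme \emph{faithful} for $(x,y)$ if both trees are defined and the following holds. Whenever $v\in T(x)$ and $v'\in T(y)$ have the same level, length and fingerprint, and their starts differ by at most $k$, they have the same type.

\begin{theorem}[Relaxed recovery]\label{thm:relaxed}
Suppose that $\ED(x,y)\le k$, the coloring is dispersing, and the naming scheme is faithful for $(x,y)$. Then $\Eval$ outputs a shortest edit script.
\end{theorem}

For the proof, fix a shortest script, with $e\le k$ operations and alignment $A$. Two nodes $u\in T(x)$ and $u'\in T(y)$ are \emph{partners} if they have the same type and $A$ matches every letter of $u$ to the letter at the same offset in $u'$. A node has at most one partner. If it has none, it is \emph{lonely}. The first lemma is the usual local consistency of the parse, and it needs only that both trees are defined.

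\begin{lemma}\label{lem:lonely}
The two trees contain at most $ce$ lonely nodes in total.
\end{lemma}

\begin{proof}
This is clear if $e=0$, so let $e\ge1$. A \emph{core} is a sequence of consecutive nodes on one level of $T(x)$ together with such a sequence in $T(y)$, where the two are partners term by term. On level $0$, the alignment gives at most $e+1$ disjoint cores, which cover all but at most $e$ letters of each string.

Consider a core with $m$ nodes on each side. Whether a group starts at a node depends only on the labels and blanks within distance $t$ of it. So the two trees make the same decisions at positions $t+1,\dots,m-t$ of the core. Trim $t+1$ nodes from each end of the core, and keep the groups that lie entirely in what remains. The kept groups are the same on both sides, so they form a core, possibly empty, on the next level. Do this for every core. A group that is not kept has a member that was trimmed or that lay outside the cores.

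It follows that level $h$ of each tree has at most $e+2h(t+1)(e+1)\le4(t+1)(h+1)e$ nodes outside its cores. Summing over $0\le h\le L$ and over both trees gives $ce$.
\end{proof}

Call a color \emph{clean} if no lonely node carries it. Each node carries at most $d$ colors, and $d\kappa\le R/12$. Hence
\begin{equation}\label{eq:clean}
\text{at least $11R/12$ colors are clean.}
\end{equation}
Since $A$ is increasing, partnership preserves postorder. So for each clean $j$ and each $g$, it is an order-preserving bijection between the $j$-nodes of level at most $g$ in the two trees.

Let $v\in T(x)$ and $v'\in T(y)$ have the same level $h$. We say that they \emph{meet at $j$} if $j$ is clean, $j$ occurs in both, and $\rk_j(v)=\rk_j(v')$. The first $j$-node of $v$ is number $\rk_j(v)+1$ among the $j$-nodes of level at most $h$, and likewise for $v'$. Therefore
\begin{equation}\label{eq:meet}
\text{if $v$ and $v'$ meet at $j$, then their first $j$-nodes are partners.}
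\end{equation}

Two big nodes $v\in T(x)$ and $v'\in T(y)$ are \emph{twins} if they have the same type and $A$ matches \emph{some} letter of $v$ to the letter at the same offset in $v'$. Big partners are twins, so at most $ce$ big nodes have no twin.

\begin{lemma}\label{lem:twins}
Let $v\in T(x)$ and $v'\in T(y)$ be big nodes of level $h$ with the same type. The following are equivalent:
\begin{enumerate}
\item[(a)] they are twins;
\item[(b)] $\lft_j^g(v)=\lft_j^g(v')$ for all clean $j$ and all $g\le h$;
\item[(c)] they meet at some color.
\end{enumerate}
Moreover, a node has at most one twin, and corresponding big descendants of twins are twins.
\end{lemma}

\begin{proof}
Assume (a), and let $p,p'$ be matched positions at the same offset in $v,v'$. For clean $j$, a $j$-node ends before $p$ if and only if its partner ends before $p'$. So equally many $j$-nodes of level at most $g$ end before $p$ and before $p'$. Those in the subtrees of $v$ and $v'$ are equally many, since the types and offsets agree. The others are counted by $\lft_j^g(v)$ and $\lft_j^g(v')$. This gives (b).

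By \eqref{eq:occur} and \eqref{eq:clean}, some clean color occurs in $v$, and hence in $v'$. So (b) implies (c). If the nodes meet at $j$, their first $j$-nodes lie at the same offset and are partners by \eqref{eq:meet}. So (c) implies (a).

If $v$ had two twins, take a clean $j$ occurring in $v$. By (b), the twins would be distinct nodes of one level in which $j$ occurs and which have the same $\rk_j$. This is impossible. Finally, for a descendant $u$ of $v$ and $g$ at most the level of $u$, the difference $\lft_j^g(u)-\lft_j^g(v)$ depends only on the type of $v$ and the place of $u$ in it. So (b) passes to corresponding big descendants.
\end{proof}

\begin{lemma}\label{lem:tables}
For every clean $j$ we have $|\Tab_j(x)\triangle\Tab_j(y)|\le ce$. In particular, $E_j^x$ and $E_j^y$ are correct.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twins}(b), twins contribute the same entry to table $j$, or both contribute none. At most $ce\le\kappa$ big nodes have no twin.
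\end{proof}

\begin{lemma}\label{lem:pair}
Two big nodes $v\in T(x)$ and $v'\in T(y)$ of the same level satisfy the condition of Step~2(a) if and only if they are twins.
\end{lemma}

\begin{proof}
Twins have equal descriptors. Their starts differ by at most $k$ because matched positions do. Their addresses agree in all clean colors, which suffices by \eqref{eq:clean}.

Conversely, nodes that satisfy the condition have the same type, by faithfulness. At most $3R/12$ colors are not clean, do not occur in $v$, or give different addresses. The nodes meet at any other color, so they are twins by Lemma~\ref{lem:twins}.
\end{proof}

The main step is to show that the shares of a node without a twin cannot cancel in too many tables.

\begin{lemma}\label{lem:open}
Let $v$ be a big node with no twin. The word formed in Step~2(b) from the true location of $v$ differs from $(\share_j(v))_j$ in at most $5R/12$ positions.
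\end{lemma}

\begin{proof}
By symmetry, let $v\in T(x)$, and let $h$ be its level. Discard the at most $2R/12$ colors that are not clean or do not occur in $v$. For a remaining color $j$, the entry of $v$ is the only one in $\Tab_j(x)$ that begins with $(h,\rk_j(v))$. By Lemma~\ref{lem:tables}, the $j$-th symbol is correct unless some big node $v'\in T(y)$ of level $h$ contributes the identical entry. In that case we say that $v'$ \emph{masks} $v$ at $j$. Note that $v$ and $v'$ then meet at $j$.

We first show that a masking node $v'$ has a different payload from $v$. By \eqref{eq:meet} and $\off_j(v)=\off_j(v')$, the alignment matches a letter of $v$ to the letter at the same offset in $v'$. In particular, the starts differ by at most $k$. Suppose the payloads were equal. Then corresponding children would have equal levels, lengths and fingerprints, and starts within $k$ of each other. By faithfulness they would have equal types. So $v$ and $v'$ would have the same type and be twins, a contradiction. By Fact~\ref{fact:rs}, any one node therefore masks $v$ at fewer than $R/12$ colors.

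Now list the nodes that mask $v$ from left to right as $v'_1,v'_2,\dots$. The first two account for fewer than $2R/12$ colors. Suppose that $v'_a$ masks $v$ at $j$, where $a\ge3$. We claim that $j$ does not occur in $v'_2$. By \eqref{eq:meet}, some node $u_1$ in the subtree of $v$ has its partner in $v'_1$, and the first $j$-node $u$ of $v$ has its partner in $v'_a$. A $j$-node in $v'_2$ would have a partner, since $j$ is clean. That partner would lie strictly after $u_1$ and strictly before $u$ in postorder. It would then be a $j$-node in the subtree of $v$ that precedes $u$, which is impossible. This proves the claim.

By \eqref{eq:occur} for $v'_2$, the nodes $v'_a$ with $a\ge3$ together account for at most $R/12$ colors. The total is at most $5R/12$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:relaxed})]
We show, level by level from the top, that active nodes have their true descriptors and locations, that paired nodes are twins, and that opened nodes have no twin. The digests give the true descriptors of the roots, whose locations are trivial. Suppose the claims hold above level $h$ and the active nodes of level $h$ have true data. By Lemma~\ref{lem:pair}, Step~2(a) pairs exactly the twins that are both active.

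Suppose an active node $v$ of level $h$ has a twin $v'$ that is not active. Then some proper ancestor $u'$ of $v'$ was active and was not opened. Being big, $u'$ was paired with its twin $u$. By Lemma~\ref{lem:twins}, the descendant of $u$ that corresponds to $v'$ is the unique twin of $v'$, so it is $v$. But a proper descendant of a paired node is never active, a contradiction.

Thus every opened node has no twin. By Lemma~\ref{lem:open} its true payload is decoded, and this payload passes the test. So its children receive true data, which completes the induction. At most $\kappa$ nodes are opened and no node is paired twice, so Step~2 does not output $\bot$.

The paired nodes are disjoint in each string, and each pair contains two letters matched by $A$. Hence the pairs appear in the same order in both strings. Write $O_i=O'_i=P_ia_iS_i$, where $A$ matches the two copies of the letter $a_i$. Let $S_0$ and $P_{m+1}$ be empty. Cutting the fixed script at the letters $a_i$ and using \eqref{eq:strip}, we get
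\[
e\ \ge\ \sum_{i=0}^m\ED(S_iX_iP_{i+1},\,S_iY_iP_{i+1})\ =\ \sum_{i=0}^m\ED(X_i,Y_i).
\]
So Step~3 outputs a script with at most $e$ operations. Since $O_i=O'_i$ for all $i$, it turns $x$ into $y$.
\end{proof}

\subsection{Robustness}

\begin{theorem}\label{thm:robust}
Suppose that $H$ is drawn from a public-coin collision-resistant family, and that the coloring is sampled independently in polynomial time and is dispersing except with negligible probability. Then Construction~\ref{const} with hashed naming is robust.
\end{theorem}

\begin{proof}
Given an adversary, we build a collision finder. On input $H$, it samples the coloring and runs the adversary to get $x$ and $y$. It computes both trees level by level, then the digests, and then runs $\Eval$. It records every input passed to $H$ in these computations and stops if two of them collide. This takes polynomial time (see Proposition~\ref{prop:size}), so it finds a collision with negligible probability. It remains to show that the answer is correct if the coloring is dispersing and no collision is recorded.

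We first claim that two nodes of the same level, in either tree, have equal fingerprints only if they have equal types. Equal fingerprints imply equal payloads, since both payloads were recorded. On level $0$ the payload gives the letter. On a higher level it gives the fingerprints of the children, and so their types by induction. Thus both trees are defined and the naming is faithful. If $\ED(x,y)\le k$, the answer is correct by Theorem~\ref{thm:relaxed}.

Now let $\ED(x,y)>k$, and suppose that $\Eval$ outputs a script. The descriptors of the roots are true. If an opened node has its true descriptor, then the decoded payload passed the test and so has the same hash as the true payload. Both were recorded, so they are equal. By induction, all active nodes have true descriptors and locations. Paired nodes have equal fingerprints, so they spell the same string. Hence the output turns $x$ into $y$ with at most $k$ operations, a contradiction. So $\Eval$ outputs $\bot$.
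\end{proof}

\section{Efficiency}

We now construct the colorings, bound the cost of Construction~\ref{const}, and give the naming scheme for Theorem~\ref{thm:det}.

\subsection{Dispersing Colorings}

\begin{lemma}\label{lem:color}
For every $\lambda\ge1$ there is a coloring with $\lambda\le R=\OO(k+\lambda)$ that is specified by $\OO(k^2+k\lambda)$ uniform bits, can be evaluated in $\poly(k,\lambda,\log n)$ time, and is dispersing with probability at least $1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $d=48(48b+\lceil\lambda/r\rceil)$. View grammars as elements of $\mathbb F_{2^{bK}}$. Let each $\chi_i$ be an independent random polynomial of degree less than $K$ over this field, with its value truncated to $\log r$ bits. This uses $dbK^2=\OO(k^2+k\lambda)$ bits.

Fix a hereditary set $S$ of $K$ types. The values $\chi_i(\tau)$ for $i\in[d]$ and $\tau\in S$ are independent and uniform. Call $i$ \emph{bad} if $\chi_i(S)$ misses at least $r/24$ values. A union bound over the missed set shows that this has probability at most
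\[
2^r(1-1/24)^{48r}\le2^r\exp(-2r)\le2^{-r}.
\]
Since $r\ge48$, the probability that at least $d/24$ indices are bad is at most $2^d2^{-rd/24}\le2^{-rd/48}$. If fewer are bad, then $S$ misses at most $(d/24)r+d(r/24)=R/12$ colors.

A hereditary set of $K$ types is described by $K$ lines of $b$ bits, so there are at most $2^{48br}$ such sets. The total failure probability is at most $2^{48br-rd/48}\le2^{-\lambda}$.
\end{proof}

The explicit coloring uses the standard collision argument for almost universal hashing.

\begin{lemma}\label{lem:explicit}
There is a dispersing coloring with $R=\OO(k^5)$ that can be evaluated deterministically in $\poly(k,\log n)$ time.
\end{lemma}

\begin{proof}
Let $F$ be the smallest binary field with $|F|\ge48rbK$. Let $p_\tau$ be the polynomial whose coefficients are the $bK$ bits of the grammar of $\tau$. For $(\alpha,\beta)\in F^2$, let $\chi_{\alpha,\beta}(\tau)$ be the first $\log r$ bits of $\beta\,p_\tau(\alpha)$. Then $d=|F|^2=\OO(k^4)$.

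For uniform $(\alpha,\beta)$, two distinct small types get the same value with probability at most $bK/|F|+1/r\le1/(48r)+1/r$. Let $S$ be any set of $K$ small types, and draw $\tau\in S$ and $(\alpha,\beta)$ uniformly. Two independent samples of the color $((\alpha,\beta),\chi_{\alpha,\beta}(\tau))$ are equal with probability at most
\[
\frac1d\Bigl(\frac1K+\frac1{48r}+\frac1r\Bigr)=\frac{25}{24R}.
\]
By Cauchy--Schwarz, this random color takes at least $24R/25\ge11R/12$ values.
\end{proof}

\subsection{Complexity of Construction~\ref{const}}

\begin{proposition}\label{prop:size}
A digest has $\OO(k(R+f))$ bits, and $\Eval$ runs in $\poly(k,R,f,\log n)$ time on every input. With hashed naming and the coloring of Lemma~\ref{lem:color}, $\Hash$ can be computed in one pass with a state of $\OO(k^2+k\lambda)+\poly(\lambda)$ bits. It takes $\poly(k,\lambda,\log n)$ time per letter, and the same time to produce the current digest.
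\end{proposition}

\begin{proof}
\emph{Size.} Since $K\le48R$, descriptors and payloads have $\OO(R+f)$ bits. So a share, and also a table entry, has $\OO(1+f/R)$ bits. There are $R$ tables, each sketched with capacity $\kappa=\OO(k)$.

\emph{Evaluation.} A run may have up to $n$ children, so we store them as one \emph{family}: a descriptor, a multiplicity and the first location. Other active nodes are families of size one. At most $\kappa$ nodes are opened, so there are at most $4\kappa+2$ families.

Consider one family from each tree, with equal descriptors. Starts and addresses advance by the same amounts along both. So whether member $a$ of the first pairs with member $a'$ of the second depends only on $a-a'$, and the condition on starts leaves at most $2k+1$ values of $a-a'$. Hence the pairs form $\poly(\kappa)$ ranges, each consecutive in both strings. From these ranges we can detect nodes paired twice, count and list the unpaired nodes, and check the order. Inside a range, all $X_i$ and $Y_i$ are empty. The remaining ones have grammars of size $\poly(\kappa)$, and Fact~\ref{fact:lv} applies.

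\emph{Streaming.} On each level we keep the descriptors of the last $O(t)$ nodes and the unfinished group, which is at most four descriptors or one descriptor with a counter. On level $h$ we also keep the sums of $\cnt_j^h$ over all finished nodes. These sums are the addresses of the next node.

When a group is finished, we have the payload of a new node, and we hash it. If a child is big, the node is big. Otherwise we merge the grammars of the children, remove duplicate types, and add one line. This tells us whether the node is small and, if so, gives its grammar and its colors. Its length, counts and offsets then follow from those of the children. If the node is big, we add its entries to the table sketches.

One letter finishes at most one node per level. To produce a digest, we finish all pending groups on a copy of the state. The buffers take $\OO(k+\lambda)$ bits. The rest of the state consists of the table sketches and the two keys.
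\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:robust}, Lemma~\ref{lem:color} and Proposition~\ref{prop:size}.

\subsection{Deterministic Relaxed Recovery}\label{sec:det}

\begin{proof}[Proof (of Theorem~\ref{thm:det})]
Let the label of a type list all nodes of its tree in postorder. Each node is written as a $b$-bit symbol giving its level and, for a leaf, its letter. The label determines the type, so $T(x)$ is always defined. Labels of its nodes have at most $N=bn(L+1)$ bits. Let the fingerprint be the map of Fact~\ref{fact:de} for distance $2b\kappa$, applied to the label. Then $f=\OO(k)$.

We show that this scheme is faithful whenever $\ED(x,y)\le k$. Let $v\in T(x)$ and $v'\in T(y)$ have the same level and length, and starts within $k$ of each other. The pairs of partners with one node in each of the two subtrees give a common subsequence of the labels. Any other node $u$ in the subtree of $v$ is lonely, or has a partner that is disjoint from $v'$. In the second case, $u$ lies within the first $2k$ or the last $2k$ letters of $v$, because matched positions differ by at most $k$. There are at most $4k(L+1)$ such nodes, and the same holds for $v'$. By Lemma~\ref{lem:lonely}, the labels have edit distance at most
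\[
b\bigl(\kappa+8k(L+1)\bigr)\le2b\kappa .
\]
So equal fingerprints imply equal labels, and hence equal types.

By Theorem~\ref{thm:relaxed}, any dispersing coloring now gives a sketch that is correct for all pairs with $\ED(x,y)\le k$. Lemma~\ref{lem:color} with $\lambda=1$ gives $R=\OO(k)$, with its random bits as the advice. Lemma~\ref{lem:explicit} gives $R=\OO(k^5)$ without advice. Encoding takes polynomial time, and Proposition~\ref{prop:size} gives the sizes and the decoding time.
\end{proof}

\section{Turnstile and Distributed Collections}\label{sec:coll}

We now consider two collections of documents, indexed by $[n]$. Each document has length at most $n$. An update names a collection and an index, and inserts or deletes a document there. In both cases the document is supplied letter by letter. At the time of a query, each index $i$ holds either one document $x_i$ in the first collection and one document $y_i$ in the second, or no document in either. The task is to output shortest scripts for all unequal pairs if $\sum_i\ED(x_i,y_i)\le k$, and $\bot$ otherwise.

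\begin{theorem}\label{thm:coll}
Assume that LWE is subexponentially hard. There is a white-box robust streaming algorithm for this task with a state of $\OO(k^2)$ bits, $\poly(k,\log n)$ time per letter and per query, and no random oracle. Apart from its keys, the state between updates is a signed sum of one term per document. So if the documents are spread over servers that share the keys, one message of $\OO(k^2)$ bits from each server suffices.
\end{theorem}

\begin{proof}
\emph{The algorithm.} The assumption gives a public-coin collision-resistant family with $\lambda=\poly(\log n)$, for instance by iterating Ajtai's compression function~\cite{Ajt96}. We use one such $H$ and one coloring from Lemma~\ref{lem:color} for all documents. We prefix each table entry with the index of its document. For each color, we maintain the difference between the two collections of the sums of $\syn$ over all entries. The capacity is still $\kappa$.

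We write the root descriptor of a document as an integer $D$ of $\ell=\OO(k)$ bits. Let $z$ be a vector with $n$ blocks of $3\ell$ coordinates. A document at index $i$ contributes the binary digits of $D$ and of $D^2$ to block $i$, with sign $+$ in the first collection and $-$ in the second. A deletion reverses the contribution. We maintain $z$ by Theorem~\ref{thm:fjw} with $\sigma=3k\ell$. The whole state has $\OO(k^2)$ bits.

On a query, we output $\bot$ if the recovery of $z$ returns $\bot$ or more than $k$ nonzero blocks. Block $i$ is zero exactly when the two root descriptors $D,D'$ at index $i$ are equal or absent. A nonzero block gives $D-D'\ne0$ and $D^2-D'^2$, and hence both $D$ and $D'$. We run Step~1 of $\Eval$ once. For each nonzero block $i$, we run Steps~2 and~3 with the entries prefixed by $i$. We output the scripts if all runs succeed and have at most $k$ operations in total, and $\bot$ otherwise.

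\emph{Robustness.} Except with negligible probability, the coloring is dispersing, every recovery of $z$ is correct, and no collision of $H$ arises in the encodings and evaluations. Here we use that the three keys are independent, so a reduction attacking one component can simulate the others. Assume that these events hold.

Suppose $\sum_i\ED(x_i,y_i)\le k$. Then at most $k$ blocks are nonzero, so $z$ is recovered. By Lemma~\ref{lem:lonely}, all documents together have at most $c\sum_i\ED(x_i,y_i)\le\kappa$ lonely nodes. Call a color clean if none of these nodes carries it. Then \eqref{eq:clean} still holds. Summing the bound of Lemma~\ref{lem:tables} over $i$ shows that each clean table is recovered in full. Section~\ref{sec:relaxed} uses no other property of clean colors, so each run outputs a shortest script.

For any input, the argument of Theorem~\ref{thm:robust} shows that every script produced is valid, and that documents with equal root descriptors are equal. So the runs cover all unequal pairs, and any output other than $\bot$ certifies that the total distance is at most $k$.
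\end{proof}

\end{document}
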